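\documentclass[11pt]{amsart}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\emp}{\varnothing}
\newcommand{\neigh}{\widetilde{N}}

\numberwithin{equation}{section}

\title{Optimal thresholds for the VC-dimension of finite field distance graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $3\leq k\leq d+1$. We determine how large $E\subset\F_q^d$ must be to force its distance graph to have VC-dimension at least $k$, whenever $k\geq 9$ or $d-k$ is even. The threshold has order $q^{\lfloor (d+k)/2\rfloor-1}$. In particular, for $d\geq 8$, a set of more than $Cq^{d-1}$ points already has the largest possible VC-dimension, $d+1$. In the remaining cases we save a power of $q$ over the exponent $\frac{d+k-1}{2}$ of McDonald Bakas, Diallo and McDonald.
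\end{abstract}
\maketitle

\section{Introduction}

The Vapnik--Chervonenkis dimension of a family of sets, a notion from learning theory, is the size of the largest set on which the family realizes every pattern. We apply it to the neighborhoods in a graph, with the convention of \cite{BDM}.

\begin{dfn}
\label{def: VC}
Let $X$ and $Y$ be sets of vertices in a graph with adjacency relation $\sim$. Then $Y$ \textbf{shatters} $X$ if every subset of $X$ equals $\{x\in X:x\sim y\}$ for some $y\in Y$. The \textbf{VC-dimension} of the graph is the largest size of a set of vertices which is shattered by a set disjoint from it.
\end{dfn}

Our graphs come from geometry over $\F_q$, where $q$ is always an odd prime power.

\begin{dfn}
Write $\|x\|=x_1^2+\cdots+x_d^2$ for $x\in\F_q^d$. Given $E\subset\F_q^d$ and $t\in\F_q\setminus\{0\}$, the \textbf{distance graph} $G_t(E)$ has vertex set $E$, with $x\sim y$ when $\|x-y\|=t$.
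\end{dfn}

The VC-dimension of $G_t(E)$ never exceeds $d+1$, and the problem is to find the size of $E$ which forces each possible value. Fitzpatrick, Iosevich, McDonald and Wyman \cite{FIMW} showed that $|E|>Cq^{15/8}$ forces VC-dimension $3$ in the plane, and a preprint of Pham \cite{Pham} gives the exponent $13/7$. Ascoli et al.\ \cite{Smalldist} obtained VC-dimension at least $d$ from the exponent $d-\frac1{d-1}$ when $d>3$. Pham, Senger, Tait and Thu-Huyen \cite{PSTT} treated VC-dimensions $2$ and $3$ in pseudo-random graphs, and the dot product version is studied in \cite{Smalldot,VCdot}.

The strongest general result is due to McDonald Bakas, Diallo and McDonald \cite{BDM}. For $3\leq k\leq d$ they obtain VC-dimension at least $k$ from
\begin{equation}
\label{eq: BDM}
|E|>Cq^{\min(d-1,\frac{d+k-1}{2})},
\end{equation}
and they show that this is sharp for $k=d$. They leave aside the case $k=d+1$, for which we know of no earlier exponent below $d$ in any dimension $d\geq3$.

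We prove the following.

\begin{thm}
\label{thm: main}
Let $3\leq k\leq d+1$, and suppose that $k\geq 9$ or that $d-k$ is even. Put
\[
s(d,k)=\left\lfloor\frac{d+k}{2}\right\rfloor-1.
\]
There is a constant $C=C_{d,k}$ such that, whenever $E\subset\F_q^d$ and $|E|>Cq^{s(d,k)}$, the graph $G_t(E)$ has VC-dimension at least $k$ for all $t\neq0$.
\end{thm}

In every case this is best possible up to the value of $C$. For all $q$ and $t\neq0$, some set of exactly $q^{s(d,k)}$ points has VC-dimension less than $k$ (Theorem \ref{thm: sharp}). When $k<d$, the exponent is smaller than that of \eqref{eq: BDM} by $\frac12$ if $d-k$ is even, and by $1$ if $d-k$ is odd. At the two ends of the range we get the following statements.

\begin{cor}
\label{cor: top}
If $d\geq8$ and $E\subset\F_q^d$ has more than $C_dq^{d-1}$ points, then $G_t(E)$ has VC-dimension exactly $d+1$ for all $t\neq0$.
\end{cor}

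\begin{cor}
If $d\geq3$ is odd and $E\subset\F_q^d$ has more than $C_dq^{\frac{d+1}{2}}$ points, then $G_t(E)$ has VC-dimension at least $3$ for all $t\neq0$.
\end{cor}

For $k\leq8$ and $d-k$ odd we do not determine the threshold, but we still improve \eqref{eq: BDM} and extend it to $k=d+1$.

\begin{thm}
\label{thm: small k}
Let $3\leq k\leq \min(8,d+1)$ with $d-k$ odd. The conclusion of Theorem \ref{thm: main} holds whenever
\[
|E|>C_{d,k}\,q^{\frac{d+k-1}{2}-\gamma_k},\qquad
\gamma_k=\begin{cases}1/8,&k=3,\\ 1/7,&k=4,\\ 1/2,&5\leq k\leq 8.\end{cases}
\]
\end{thm}

Some exception in Theorem \ref{thm: main} is unavoidable. For $k=3$ and $d$ even, Theorem \ref{thm: sharp} shows that the true exponent is at least $s(d,3)+\frac12$.

We first reduce both theorems to the cases $k=d$ and $k=d+1$, using the extraction argument of Pham, Shen and Xue \cite{PSX}. The case $k=d$ is the theorem of \cite{BDM}, which we reprove because we need it for all quadratic forms. The main new work is the case $k=d+1$. For $k=3$, Theorem \ref{thm: small k} only combines the arguments of \cite{FIMW} and \cite{PSX}, and it does not improve on \cite{Pham}.

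\subsection{Notation and terminology}

A \textbf{quadratic space} is a finite dimensional vector space $V$ over $\F_q$ with a non-degenerate symmetric bilinear form $x\cdot y$. We put $\|x\|=x\cdot x$ and $S_r=\{x\in V:\|x\|=r\}$. From now on $V$ is any quadratic space, $d=\dim V$, and $t\neq0$ is fixed. Neighborhoods are taken in the distance graph of all of $V$, so $N(x)=x+S_t$. We write $\neigh(Z)=\bigcap_{z\in Z}N(z)$ and $[m]=\{1,\dots,m\}$. The projective space of a vector space $W$ is $\PP(W)$, and we often denote a projective point by a vector representing it.

The constants in $O(\cdot)$, $\lesssim$ and $\approx$ depend only on the dimension and on constants implicit in the hypotheses. Most proofs involve a large parameter $D\lesssim q$. A quantity is $o(1)$ if it tends to $0$ as $D\to\infty$, uniformly in $q$, $t$ and the sets involved. An event holds \textbf{with high probability} (w.h.p.) if its probability is $1-o(1)$. Two distributions are \textbf{close} if their total variation distance is $o(1)$. A random construction which has to choose from an empty set is counted as a failure.

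\section{Spheres, subspaces and rigid motions}

We use the following facts about quadratic spaces \cite[Chapter XV]{Lang}, \cite[Chapter 6]{LN}. The space $V$ has a totally isotropic subspace of dimension $\lfloor\frac{d-1}{2}\rfloor$, and none of dimension greater than $\frac d2$. If $R$ is totally isotropic, then $R^\perp/R$ is a quadratic space of dimension $d-2\dim R$. The orthogonal group is transitive on each set $S_r\setminus\{0\}$. A \textbf{rigid motion} is an orthogonal map followed by a translation.

\begin{lem}
\label{lem: spheres}
Let $d\geq2$ and $r\in\F_q$, with $d\geq3$ if $r=0$.
\begin{enumerate}[(a)]
\item We have $|S_r|\approx q^{d-1}$ and $|S_r|=(1+O(1/q))q^{d-1}$.
\item For $A,B\subset V$, the number of $(x,y)\in A\times B$ with $\|x-y\|=r$ is
\[
\frac{|S_r|}{q^d}|A||B|+O\big(\lambda_r\sqrt{|A||B|}\big),
\]
where $\lambda_0=q^{d/2}$ and $\lambda_r=q^{(d-1)/2}$ for $r\neq0$.
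\item An affine hyperplane contains at most $2q^{d-2}$ points of $S_t$. Hence two distinct points have at most $2q^{d-2}$ common neighbors.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), see \cite[Theorems 6.26 and 6.27]{LN}. Part (b) is the estimate of Iosevich and Rudnev \cite{IR}, whose proof applies to any form. Let $\psi$ be a non-trivial additive character and $\chi$ the quadratic character. Diagonalizing the form and completing squares gives, for $\xi\neq0$,
\[
\Big|\sum_{x\in S_r}\psi(x\cdot\xi)\Big|=q^{\frac d2-1}\Big|\sum_{s\neq0}\chi(s)^d\,\psi\Big(-sr-\frac{\|\xi\|}{4s}\Big)\Big|.
\]
This is $O(\lambda_r)$, trivially if $r=0$ and by the bounds for Kloosterman and Sali\'e sums otherwise. Now apply Plancherel's theorem.

For (c), it suffices that $\|x\|-t$ restricts to a non-zero polynomial on the hyperplane. If $d\geq3$, this holds because the direction of the hyperplane is not totally isotropic. If $d=2$ and the polynomial vanishes on $x+\F_qu$, then $\|u\|=x\cdot u=0$. This gives $x\in u^\perp=\F_qu$, contradicting $\|x\|=t$.
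\end{proof}

The next lemma is the extraction theorem of \cite{PSX}, which is stated there for passing from even dimensions to the plane. We repeat their argument, removing two dimensions at a time.

\begin{lem}
\label{lem: extraction}
Let $d=n+2m$ with $n\geq2$ and $m\geq0$, and let $E\subset V$. There are a quadratic space $W$ of dimension $n$, a set $E'\subset W$ with $|E'|\gtrsim\min(|E|/q^m,q^n)$, and a distance preserving injection $E'\to E$.
\end{lem}

\begin{proof}
By induction we may take $m=1$, so that $d\geq4$. By Lemma \ref{lem: spheres}, $E$ has $O(|E|^2/q+q^{d/2}|E|)$ pairs at distance $0$, and there are $\approx q^{d-2}$ isotropic directions. So for some isotropic $u\neq0$, only $O(|E|+|E|^2/q^{d-1})$ pairs in $E^2$ have difference in $\F_qu$. By Cauchy--Schwarz, $E$ meets $\gtrsim\min(|E|,q^{d-1})$ lines of direction $u$. At least a proportion $1/q$ of these lie in a single coset $v+u^\perp$. Pick one point of $E$ on each such line, subtract $v$, and project to $W=u^\perp/\F_qu$.
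\end{proof}

We need two second moment estimates. For hyperplanes, the first is the incidence bound of Vinh \cite{Vinh}.

\begin{lem}
\label{lem: subspace}
Let $\Sigma$ be a uniformly random $r$-dimensional subspace of an $n$-dimensional space $W$, and let $p=\frac{q^r-1}{q^n-1}$. For $f:\PP(W)\to[0,\infty)$, the sum $\sum_{x\in\PP(\Sigma)}f(x)$ has mean $p\sum f$ and variance at most $p\sum f^2$. In particular, for $B\subset\PP(W)$, the probability that $\Sigma$ contains fewer than $p|B|/2$ points of $B$ is at most $4/(p|B|)$.
\end{lem}

\begin{proof}
One point lies in $\Sigma$ with probability $p$. Two distinct points both do so with probability $p\frac{q^{r-1}-1}{q^{n-1}-1}\leq p^2$. The last claim is Chebyshev's inequality.
\end{proof}

\begin{lem}
\label{lem: motion}
Let $d\geq3$, let $Y,Z\subset V$ be non-empty with $|Y|=\delta q^d$, and let $g$ be a uniformly random rigid motion. Then $\frac12\delta|Z|\leq|gY\cap Z|\leq\frac32\delta|Z|$, except with probability $O\big(\delta^{-1}(|Z|^{-1}+q^{1-d/2})\big)$.
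\end{lem}

\begin{proof}
The mean is $\delta|Z|$. If $z\neq z'$, then $(g^{-1}z,g^{-1}z')$ is uniform among pairs of distinct points at distance $\|z-z'\|$. By Lemma \ref{lem: spheres}, it lies in $Y^2$ with probability $\delta^2+O(\delta q^{1-d/2})$. So the variance is $O(\delta|Z|+\delta q^{1-d/2}|Z|^2)$.
\end{proof}

Finally, inside one fixed sphere, the other spheres can be replaced by hyperplanes. Let $\hat V=\F_q\times V$ and $\hat x=(1,x)$. Given a \textbf{base point} $y_0\in V$, define a non-degenerate quadratic form $\Phi$ and linear functionals $h_y$ on $\hat V$ by
\[
\Phi(a,x)=\|x-ay_0\|-ta^2,\qquad h_y(a,x)=2x\cdot(y-y_0)-a(\|y\|-\|y_0\|).
\]

\begin{lem}
\label{lem: bisector}
\leavevmode
\begin{enumerate}[(a)]
\item We have $x\sim y_0$ if and only if $\Phi(\hat x)=0$. For such $x$, we have $x\sim y$ if and only if $h_y(\hat x)=0$.
\item If $\|y-y_0\|\neq0$ and $h_{y'}$ is a multiple of $h_y$, then $y'\in\{y,y_0\}$.
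\item $V$ shatters no set of $d+2$ points.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from $h_y(\hat x)=\|x-y_0\|-\|x-y\|$. If $h_{y'}=sh_y$, then $y'-y_0=s(y-y_0)$, and evaluating at $\hat y_0$ gives $s^2=s$. This proves (b). For (c), suppose that $x_1,\dots,x_k$ are shattered. Let $y_0$ be adjacent to all of them and $y_i$ to all but $x_i$. Then $h_{y_i}(\hat x_j)\neq0$ exactly when $i=j$, so the $\hat x_j$ are linearly independent in $\hat V$.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}

We will deduce the theorem from the following statement.

\begin{thm}
\label{thm: core}
Let $X,Y\subset V$ be disjoint with $|X|=|Y|=Dq^{d-1}$, where $D$ is sufficiently large in terms of $d$.
\begin{enumerate}[(a)]
\item If $d\geq3$, then $Y$ shatters a set of $d$ points of $X$.
\item If $d\geq8$, then $Y$ shatters a set of $d+1$ points of $X$.
\end{enumerate}
\end{thm}

\subsection{Lemmas}

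The first two lemmas concern random points in projective space.

\begin{lem}
\label{lem: span}
Let $W$ and $\Sigma$ be as in Lemma \ref{lem: subspace}. Let $b\geq1$, and let $B\subset\PP(W)$ satisfy $|B|\gtrsim Dbq^{n-r}$. Suppose that w.h.p.\ every proper subspace of $\Sigma$ contains at most $b$ points of $B$. Then the span of $r$ independent uniform points of $B$ is close in distribution to $\Sigma$, and w.h.p.\ it contains at most $2q^{r-n}|B|$ points of $B$.
\end{lem}

\begin{proof}
By Lemma \ref{lem: subspace}, w.h.p.\ $\Sigma$ contains $(1+o(1))q^{r-n}|B|$ points of $B$. Fix a subspace with this property whose proper subspaces contain at most $b=o(q^{r-n}|B|)$ points each. Choosing the $r$ points in turn, we see that they span it with probability at least $(1-o(1))q^{-r(n-r)}$. The random subspace $\Sigma$ equals it with probability at most $q^{-r(n-r)}$. Both claims follow.
\end{proof}

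\begin{lem}
\label{lem: dual}
Let $M$ be a vector space of dimension $m\geq6$. Let $A\subset\PP(M)$ be a set of $\gtrsim Dq^{m-3}$ zeros of a quadratic form of rank at least $3$. Choose $z_1,\dots,z_m\in A$ uniformly and independently.
\begin{enumerate}[(a)]
\item W.h.p.\ the $z_j$ form a basis. Each member $\eta_j\in\PP(M^*)$ of the dual basis is close to uniformly distributed.
\item Let $\pi:\Lambda\to M^*$ be a linear surjection with two-dimensional kernel. For $\eta\in\PP(M^*)$, let $H_\eta\subset\PP(\Lambda)$ be a set of points which $\pi$ maps to $\eta$. Suppose that a proportion $o(1)$ of these sets are empty and that the others have size $\approx Dq$. Choose $h_j\in H_{\eta_j}$ uniformly and independently. Then w.h.p., for every non-empty $J\subset[m]$, the set $H=\bigcup_\eta H_\eta$ contains a point $\sum_{j\in J}c_jh_j$ with all $c_j\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
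\textbf{(a):} Let $r\in\{m-2,m-1\}$. Three uniform vectors of $M$ have non-zero Gram determinant with probability $1-O(1/q)$. So w.h.p.\ the form has rank at least $3$ on a random $r$-dimensional subspace $\Sigma$. It then vanishes identically on no hyperplane of $\Sigma$, and each such hyperplane contains $O(q^{r-3})$ points of $A$. Thus Lemma \ref{lem: span} applies with $b\approx q^{r-3}$. In particular, w.h.p.
\begin{equation}
\label{eq: light}
\text{the span of any $m-c$ of the $z_j$ contains at most $2q^{-c}|A|$ points of $A$}\qquad(c=1,2).
\end{equation}
The case $r=m-1$ gives (a), since $\ker\eta_j$ is the span of the $z_l$ with $l\neq j$.

\textbf{(b):} Let $\cE$ be the event that the $z_j$ form a basis, that \eqref{eq: light} holds, and that every $H_{\eta_j}$ is non-empty. By (a), it holds w.h.p. Fix $J$ with $r=|J|\geq2$, and fix distinct $i,j\in J$. We condition on $(z_l)_{l\notin J}$. After discarding an event of probability $o(1)$, we may assume that $\cE$ still holds w.h.p. Put
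\[
\Lambda_J=\{h\in\Lambda:(\pi h)(z_l)=0\text{ for all }l\notin J\},\qquad H_J=H\cap\PP(\Lambda_J).
\]
Then $\dim\Lambda_J=r+2$ and $|H_J|\lesssim Dq^r$.

Fix $h,h'\in H_J$. If $h_i=h$ and $h_j=h'$, then $z_j\in\ker\pi h$ and $z_i\in\ker\pi h'$, and the other $r-2$ points indexed by $J$ lie in both kernels. Hence \eqref{eq: light} gives
\[
\Pr[\cE,\ h_i=h,\ h_j=h']\lesssim q^{-2}\,q^{-2(r-2)}\,(Dq)^{-2}=(Dq^r)^{-2}.
\]
Summing over $h,h'$ shows that $|H_J|\approx Dq^r$. So on $\cE$, the law of $(h_i,h_j)$ is at most a constant times the uniform law on $H_J^2$. Let $\ell$ be the line through $h_i$ and $h_j$. By Lemma \ref{lem: span} with $b=1$, any property which holds w.h.p.\ for a uniform line of $\PP(\Lambda_J)$ also holds w.h.p.\ for $\ell$. By Lemma \ref{lem: subspace}, one such property is to contain at least three points of $H_J$. This settles the case $r=2$.

Suppose now that $r\geq3$. Call a plane of $\PP(\Lambda_J)$ \emph{poor} if it contains at most $3q$ points of $H_J$. A plane contains $\approx Dq$ such points on average, so by Lemma \ref{lem: subspace} the proportion of poor planes is $O(1/(Dq))$. A line lies in $O(q^{r-1})$ planes. By Markov's inequality a uniform line, and therefore also $\ell$, lies w.h.p.\ in at most $q^{r-2}$ poor planes.

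Normalize so that $(\pi h_l)(z_l)=1$, and let $h=\sum_{l\in J\setminus\{i,j\}}c_lh_l$ with independent uniform $c_l\in\F_q\setminus\{0\}$. Condition on all the $z_l$ and on $h_i,h_j$. A plane through $\ell$ has just one point annihilating both $z_i$ and $z_j$, so it contains at most one possible value of the projective point $h$. That value determines the ratios of the $c_l$. Together with all but one of the $h_l$, it also determines the last one. The plane therefore contains $h$ with probability $O(q^{-(r-3)}(Dq)^{-1})$, and so w.h.p.\ the plane spanned by $\ell$ and $h$ is not poor. It then contains a point of $H$ outside the $3q$ points on the sides of the triangle $h_i,h_j,h$. All coefficients of this point are non-zero.
\end{proof}

The next lemma describes a family of flats attached to a totally isotropic subspace. Let $d\geq8$, and fix a totally isotropic $L\subset V$ of dimension $3$. Then $\neigh(L)=L^\perp\cap S_t$, and this set has $\approx q^{d-4}$ points because $\dim L^\perp/L\geq2$. Put
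\[
M=\F_q\times L^\perp\subset\hat V,\qquad m=\dim M=d-2.
\]
For every base point $y_0\in L$, the restrictions of $\Phi$ and $h_y$ to $M$ are
\[
\|x\|-ta^2\qquad\text{and}\qquad 2x\cdot y-a\|y\|,
\]
so they do not depend on $y_0$. The first has rank $d-5\geq3$, and the second is zero exactly when $y\in L$. For $\eta\in\PP(M^*)$, define
\[
F_\eta=\{y\in V\setminus L: h_y|_M\text{ represents }\eta\}.
\]
Each $\eta$ has a representative $(a,x)\mapsto 2x\cdot w-ac$, in which $w$ may be changed by any element of $L$. We say that $\eta$ is \textbf{transverse} to a point $x\in V$ if $w$ and $x$ are linearly independent modulo $L^\perp$.

\begin{lem}
\label{lem: flats}
Let $\eta$ be transverse to $x$. Then $F_\eta$ is a translate of a totally isotropic $3$-space with one plane removed, and $|F_\eta\cap N(x)|=q(q-1)$. If $y_0\in L$ and $\eta(\hat y_0)\neq0$, then $\|y-y_0\|\neq0$ for all $y\in F_\eta$.
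\end{lem}

\begin{proof}
Since $w\notin L^\perp$, we can add an element of $L$ to arrange that $\|w\|=0$. A point $y$ lies in $F_\eta$ exactly when $y\in sw+L$ and $\|y\|=sc$ for some $s\neq0$. Thus
\[
F_\eta=\{sw+l:\ s\neq0,\ l\in L,\ 2w\cdot l=c\},
\]
and $\F_qw+(L\cap w^\perp)$ is totally isotropic. For fixed $s$, adjacency to $x$ prescribes $x\cdot l$, which by transversality leaves $q$ choices of $l$. Finally, $\|sw+l-y_0\|=s(c-2w\cdot y_0)=-s\,\eta(\hat y_0)$.
\end{proof}

\subsection{Shattering $d$ points}

As in \cite{BDM}, we show that the leaves of a typical star are shattered.

\begin{proof}[Proof of Theorem \ref{thm: core}(a)]
By Lemma \ref{lem: spheres}(b), at least half of the points of $Y$ have at least $|X|/(2q)$ neighbors in $X$. Choose such a point $y$ uniformly, and then choose $x_1,\dots,x_d\in X\cap N(y)$ uniformly and independently. Let $I$ be a proper subset of $[d]$. Summing over the possible tuples $(x_i)_{i\in I}$, the probability that $y$ is their only common neighbor in $Y$ is at most
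\[
|X|^{|I|}\cdot\frac{2}{|Y|}\left(\frac{2q}{|X|}\right)^{|I|}\leq\frac{2^d}{D}.
\]
Otherwise pick another common neighbor $y_I\in Y$, depending only on $y$ and $(x_i)_{i\in I}$. For $j\notin I$, Lemma \ref{lem: spheres}(c) shows that $x_j\sim y_I$ with probability at most $4/D$. So w.h.p.\ every $y_I$ is adjacent to exactly the $x_i$ with $i\in I$. In particular, the $x_i$ are then distinct.
\end{proof}

\subsection{Shattering $d+1$ points}

A typical star no longer works. In general, $d$ of its leaves have just one common neighbor besides the center, and that point is unlikely to lie in $Y$. Instead we choose $d-2$ of the leaves in $\neigh(L)$, then the $d-2$ vertices which miss one of these leaves each, and only then the last three leaves. A vertex which misses only one of the last three can be chosen from a whole line in $L$.

\begin{proof}[Proof of Theorem \ref{thm: core}(b)]
\textbf{Step 1: A random configuration.} Apply one uniformly random rigid motion $g$ to both $X$ and $Y$, keeping their names. By Lemma \ref{lem: motion} with $\delta=D/q$, w.h.p.\ $X\cap\neigh(L)$ has $\gtrsim Dq^{m-3}$ points. Given $g$, choose $z_1,\dots,z_m\in X\cap\neigh(L)$ and $x\in X$, uniformly and independently. Lemma \ref{lem: dual} applies to the points $\hat z_j\in M$. Let $\eta_1,\dots,\eta_m$ be their dual basis, and put $F_0=L$ and $F_j=F_{\eta_j}$.

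Call a set $F$ \emph{regular} for $x$ if
\begin{equation}
\label{eq: regular}
|Y\cap F|\leq2Dq^2\qquad\text{and}\qquad Dq/4\leq|Y\cap F\cap N(x)|\leq 2Dq.
\end{equation}
Fix $v\notin L^\perp$. Then $|L\cap N(v)|=q^2$, and all but a proportion $O(q^{-2})$ of the $\eta$ are transverse to $v$. If $F=L$, or if $F=F_\eta$ with $\eta$ transverse to $v$, Lemmas \ref{lem: motion} and \ref{lem: flats} show that $F$ fails to be regular for $v$ with probability $O(1/(Dq))$. Now $\Pr[x=v\mid g]\leq1/|X|$, so summing over $v$ multiplies this bound by at most $q/D$. Also $\Pr[x\in L^\perp]\leq q^{-2}$. Therefore w.h.p.\ $x\notin L^\perp$, the set $L$ is regular for $x$, and all but a proportion $o(1)$ of the $\eta$ are transverse to $x$ and have $F_\eta$ regular for $x$. By Lemma \ref{lem: dual}(a), w.h.p.
\begin{equation}
\label{eq: admissible}
\text{$\eta_1,\dots,\eta_m$ are transverse to $x$, and $F_0,\dots,F_m$ are regular for $x$.}
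\end{equation}
Choose $y_j\in Y\cap F_j\cap N(x)$ for $0\leq j\leq m$, uniformly and independently, and let $\by=(y_0,\dots,y_m)$.

\textbf{Step 2: Good tuples.} Call $\by$ \emph{good} if the following hold with base point $y_0$.
\begin{enumerate}[(i)]
\item $\|y_j-y_0\|\neq0$ for all $j\in[m]$.
\item For each non-empty $J\subset[m]$, some $y_J\in Y$ satisfies $h_{y_J}=\sum_{j\in J}c_jh_{y_j}$ with all $c_j\neq0$.
\item $\Phi$ is non-degenerate on $U=\bigcap_{j\in[m]}\ker h_{y_j}$.
\end{enumerate}
The $h_{y_j}$ restrict to a basis of $M^*$, so $\hat V=M\oplus U$ and $\dim U=3$. We claim that $\by$ is good w.h.p.

Condition on $g$, $x$ and $y_0$, with the properties found before \eqref{eq: admissible}. The $z_j$ remain uniform and independent. Let $\Lambda=\{h\in\hat V^*:h(\hat x)=0\}$. As $\hat x\notin M$, restriction to $M$ is a surjection $\Lambda\to M^*$ with two-dimensional kernel. If $\eta$ is transverse to $x$, $F_\eta$ is regular for $x$, and $\eta(\hat y_0)\neq0$, let
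\[
H_\eta=\{h_y:y\in Y\cap F_\eta\cap N(x)\}\subset\PP(\Lambda).
\]
For the remaining $\eta$, which form a proportion $o(1)$, let $H_\eta=\emp$. By Lemmas \ref{lem: flats} and \ref{lem: bisector}(b), different $y$ give different projective points. Lemma \ref{lem: dual} now shows that w.h.p.\ all $H_{\eta_j}$ are non-empty, which gives (i), and that (ii) holds w.h.p.

For (iii), condition also on the $z_j$, and extend $\hat z_1,\dots,\hat z_m,\hat x$ to a basis of $\hat V$ by vectors $e_1,e_2$. Let $T_{j,i}=h_{y_j}(e_i)/h_{y_j}(\hat z_j)$. The vectors $T_j=(T_{j,1},T_{j,2})$ are independent, each is uniform on at least $Dq/4$ points of $\F_q^2$, and $U$ has the basis
\[
\hat x,\qquad e_1-\sum_jT_{j,1}\hat z_j,\qquad e_2-\sum_jT_{j,2}\hat z_j.
\]
The Gram determinant of this basis is a polynomial of degree at most $4$ in the $T_{j,i}$. It is not the zero polynomial. Indeed, over $\overline{\F}_q$ the $T_{j,i}$ parametrize all complements of $M$ containing $\hat x$, and a generic $3$-space containing $\hat x$ is both non-degenerate and complementary to $M$. Now substitute $T_1,\dots,T_m$ one at a time. A non-zero polynomial of degree at most $4$ has at most $4q$ zeros in $\F_q^2$, so each substitution produces the zero polynomial with probability at most $16/D$. This proves the claim.

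\textbf{Step 3: The last three points.} By averaging, fix $g$ and $z_1,\dots,z_m$ so that w.h.p.\ \eqref{eq: admissible} holds and $\by$ is good. Condition also on \eqref{eq: admissible}. From now on, $x$ is uniform on a set of at least $|X|/2$ points. Given $x$, the $y_j$ are independent, and each takes any one value with probability at most $4/(Dq)$. Each $y_j$ lies in the fixed set $Y\cap F_j$ of size at most $2Dq^2$, and $\by$ is still good w.h.p.

Given $\by$, let $x_1,x_2,x_3$ be independent samples from the conditional law of $x$. Conditionally independent copies of this kind are familiar from work on Sidorenko-type inequalities; see for instance \cite{CL}. We write $p(\cdot)$ for the probability mass functions of these variables and put $\theta=D^{-1/3}$. If a random variable $\xi$ has law $p$, and $p'$ is any probability distribution, then
\begin{equation}
\label{eq: markov}
\Pr[\,p(\xi)<\theta p'(\xi)\,]\leq\theta.
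\end{equation}
Since $\by$ has $d-1$ entries, \eqref{eq: markov} gives $p(\by)\geq\theta(2Dq^2)^{-(d-1)}$ w.h.p. In that case
\[
p(x_1\mid\by)\leq\frac{2}{|X|}\left(\frac4{Dq}\right)^{d-1}\frac{(2Dq^2)^{d-1}}{\theta}\lesssim\frac1{\theta D}=o(1).
\]
So w.h.p.\ $x_1,x_2,x_3$ are distinct. The $\hat x_l$ are zeros of $\Phi$ in $U$, and three distinct points of a non-degenerate conic are not collinear. Thus w.h.p.\ they form a basis of $U$.

Suppose that they do, and that $\by$ is good. We claim that for $0\leq i\leq m$,
\begin{equation}
\label{eq: unique}
F_i\cap\neigh(\{x_1,x_2,x_3\})=\{y_i\},\qquad |F_i\cap N(x_l)\cap N(x_{l'})|\leq q\quad(l\neq l').
\end{equation}
If $y$ lies in the first set, then $h_y$ vanishes on $U$ and on every $\hat z_j$ with $j\neq i$. For $i=0$ this gives $h_y=0$, so $y=y_0$. For $i\geq1$ it makes $h_y$ a multiple of $h_{y_i}$, so $y=y_i$ by (i) and Lemma \ref{lem: bisector}(b). Next, the three conditions $y\sim x_l$ are affine-linear equations on the affine span of $F_i$, whose direction is totally isotropic. If their linear parts were dependent, they would hold on a line through $y_i$, and such a line has at least $q-1$ points in $F_i$. So they are independent, and any two of them define a line.

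\textbf{Step 4: Resampling one entry.} Let $0\leq i\leq m$, and let $I\subset[3]$ have size $1$ or $2$. Draw a fresh sample $y_i'$ from the conditional law of $y_i$ given $(y_j)_{j\neq i}$ and $(x_l)_{l\in I}$. Let $\by'$ be $\by$ with $y_i$ replaced by $y_i'$. Then $\by'$ has the same law as $\by$, so it is good w.h.p. Also $y_i'\sim x_l$ for $l\in I$. We claim that w.h.p.\ $y_i'\not\sim x_l$ for $l\notin I$.

If $I=\{l\}$, then $y_i'$ is uniform on $Y\cap F_i\cap N(x_l)$, and the claim follows from \eqref{eq: regular} and \eqref{eq: unique}. Suppose instead that $I=\{1,2\}$, say. By \eqref{eq: unique}, it is enough to show that $y_i'\neq y_i$ w.h.p. With all probabilities conditioned on $(y_j)_{j\neq i}$, we have
\[
p(x_1,x_2,y_i)=\frac{p(x_1,y_i)\,p(x_2,y_i)}{p(y_i)}\leq\left(\frac4{Dq}\right)^2\frac{p(x_1)\,p(x_2)}{p(y_i)}.
\]
By \eqref{eq: markov}, w.h.p.\ $p(y_i)\geq\theta/(2Dq^2)$ and $p(x_1,x_2)\geq\theta p(x_1)p(x_2)$. Then
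\[
p(y_i\mid x_1,x_2)\leq\frac{32}{\theta^2D}=o(1).
\]
The expectation of the left side is $\Pr[y_i'=y_i]$, so the claim follows.

\textbf{Step 5: Shattering.} For a good tuple, put $y_\emp=y_0$. By (ii) and Lemma \ref{lem: bisector}(a), for every $J\subset[m]$ we have $y_J\sim z_j$ exactly when $j\notin J$. Fix $I\subset[3]$ and $J\subset[m]$. We show that w.h.p.\ some point of $Y$ has this pattern on the $z_j$ and is adjacent to $x_l$ exactly when $l\in I$.

If $I=[3]$, take $y_J$. If $|I|\in\{1,2\}$ and $J=\emp$, take the point $y_0'\in L$ from Step 4. If $|I|\in\{1,2\}$ and $J\neq\emp$, apply Step 4 with some $i\in J$, and take the point $y_J'$ belonging to $\by'$. This works because $h_{y_J'}(\hat x_l)$ is a non-zero multiple of $h_{y_i'}(\hat x_l)$. If $I=\emp$, take the point $y_J'$ belonging to an independent copy of $\by$. Each $x_l$ is uniform on at least $Dq^{d-1}/2$ points, so it is adjacent to $y_J'$ with probability $O(1/D)$.

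There are $2^{d+1}$ pairs $(I,J)$. Hence for large $D$, with positive probability $Y$ shatters the $d+1$ points $x_1,x_2,x_3,z_1,\dots,z_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $n=k$ if $d-k$ is even, and $n=k-1\geq8$ otherwise. Then $s(d,k)=\frac{d-n}{2}+n-1$. Lemma \ref{lem: extraction} gives a set $E'$ in dimension $n$, with $|E'|\gtrsim\min(C,q)\,q^{n-1}$, whose distance graph is an induced subgraph of $G_t(E)$. Since $C<|E|\leq q^d$, the factor $\min(C,q)$ is large when $C$ is. Apply Theorem \ref{thm: core} to two disjoint subsets of $E'$ of size $\lfloor|E'|/2\rfloor$.
\end{proof}

\section{Proof of Theorem \ref{thm: small k}}

Lemma \ref{lem: extraction}, applied as above with $n=k-1$, reduces the theorem to the case $k=d+1$. We may therefore assume that $E\subset V$ contains disjoint sets $X,Y$ with
\[
|X|=|Y|=\delta q^d,\qquad\delta=Dq^{-\gamma_{d+1}},
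\]
where $D$ is large.

\subsection{Frames}

\begin{dfn}
Let $A$ be a set of points and $H$ a set of hyperplanes in $\PP(W)$. A \textbf{frame} is an ordered basis of $W$, made of points of $A$, such that each of its proper subsets is its intersection with a member of $H$. Distinct $h,h'\in H$ are \textbf{linked} if the pencil they span contains a third member of $H$.
\end{dfn}

Suppose that $0\in Y$, and take $0$ as the base point. By Lemma \ref{lem: bisector}, it suffices to find a frame in $\PP(\hat V)$ for
\begin{equation}
\label{eq: AH}
A=\{\hat x:x\in X\cap S_t\},\qquad H=\{\ker h_y:y\in Y\setminus S_0\},
\end{equation}
and $|H|=|Y\setminus S_0|\approx\delta q^d$. The set $A$ lies on a quadric, so it is sparse in $\PP(\hat V)$. We begin with sets which are dense.

\begin{lem}
\label{lem: frames}
Let $\dim W=n\geq3$ and $\delta=Dq^{-1/2}$, with $D$ large. If $|A|,|H|\gtrsim\delta q^{n-1}$, then there are $\gtrsim\delta^{2n}q^{n(n-1)}$ frames.
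\end{lem}

\begin{proof}
We may assume that $|A|,|H|\approx\delta q^{n-1}$. By Lemma \ref{lem: subspace}, all but $O(q/\delta)=o(|H|)$ hyperplanes contain $\gtrsim\delta q^{n-2}$ points of $A$. Remove the exceptions from $H$.

Let $n=3$. By the dual statement, all but $o(|A|)$ points of $A$ lie on $\gtrsim\delta q$ lines of $H$. For $x\in A$ and $h\in H$ with $x\notin h$, let $R(x,h)$ be the set of such points $x'\in A\cap h$ for which the line $xx'$ belongs to $H$. Choosing $x'$ first, we find $\sum|R(x,h)|\gtrsim\delta q^2(\delta q)^3$. There are $O(\delta^2q^4)$ pairs $(x,h)$, and $\delta^2q=D^2$. By Cauchy--Schwarz, the pairs with $|R|\geq3$ therefore contribute $\gtrsim\delta^6q^6$ to $\sum|R|(|R|-1)$. If $x_1,x_2,x_3\in R(x,h)$ are distinct, then $(x_1,x_2,x)$ is a frame. Its three sides lie in $H$, the line $xx_3$ cuts out $\{x\}$, and third lines of $H$ through $x_1,x_2,x_3$ cut out $\{x_1\},\{x_2\},\emp$ respectively.

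Let $n\geq4$, and fix $h\in H$. Each pencil through $h$ has at most one other member of $H$ not linked to $h$, so all but $O(q^{n-2})$ members of $H$ are linked to $h$. By Lemma \ref{lem: subspace} in the dual space, $\gtrsim|A|$ points $x\in A\setminus h$ lie on $\gtrsim\delta q^{n-2}$ of these. The hyperplanes through such an $x$ have distinct intersections with $h$. By induction, these intersections and the points of $A\cap h$ give $\gtrsim\delta^{2n-2}q^{(n-1)(n-2)}$ frames in $h$. Appending $x$ gives a frame in $\PP(W)$. Indeed, $h$ cuts out the old basis, and if $h'\ni x$ cuts out $T\cup\{x\}$, then a third member of the pencil of $h$ and $h'$ cuts out $T$. Summing over the $\gtrsim\delta^2q^{2n-2}$ pairs $(x,h)$ completes the induction.
\end{proof}

\subsection{The three cases}

\begin{proof}[Proof of Theorem \ref{thm: small k}, $k\geq5$ case]
Here $d\geq4$ and $\delta=Dq^{-1/2}$. Take $x_0\in S_t$ and an isotropic $u\neq0$ in $x_0^\perp$. The line $\ell=x_0+\F_qu$ lies in $S_t$. Let $U\subset\hat V$ be the span of $\hat x_0$ and $(0,u)$, and let $W=\hat V/U$, of dimension $n=d-1$.

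For $\xi\in\PP(W)$, let $Z_\xi$ be the set of $x\in S_t\setminus u^\perp$ such that $\hat x$ projects to $\xi$. For such $x$, the condition $\Phi(\hat x+v)=0$ is a non-trivial linear equation in $v\in U$. So $|Z_\xi|\leq q$. As $|S_t\setminus u^\perp|=(1-o(1))q^{d-1}$, there are $\gtrsim q^{d-2}$ values of $\xi$ with $|Z_\xi|\geq q/2$. Also $\neigh(\ell)=x_0+(u^\perp\cap S_t)$, and $\|x_0+v\|=2t+2x_0\cdot v$ for $v\in S_t$. Lemma \ref{lem: spheres} in $u^\perp/\F_qu$ then gives $|\neigh(\ell)\setminus S_0|\approx q^{d-2}$.

Move $X$ and $Y$ by a random rigid motion, conditioned on the event $0\in Y$, which has probability $\delta$. For any fixed set of at least $q/2$ points, the conclusion of Lemma \ref{lem: motion} now fails with probability $O(1/(\delta^2q))=o(1)$. So w.h.p., with $A,H$ as in \eqref{eq: AH}, the following hold.
\begin{enumerate}[(i)]
\item $|X\cap\ell|\approx\delta q$, and the set $H_U$ of members of $H$ containing $U$ has size $\approx\delta q^{d-2}$.
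\item $|X\cap Z_\xi|\approx\delta q$ for $\gtrsim q^{d-2}$ values of $\xi$. Let $A'\subset A$ be the union of the corresponding sets.
\item For each $x\in\ell$, the point $\hat x$ lies on $\gtrsim\delta q^{d-1}$ members of $H$.
\end{enumerate}
To see (iii), note that by Lemma \ref{lem: subspace} only $O(q/\delta)$ points of $\PP(\hat V)$ lie on too few members of $H$. By rotation invariance, a given point of $S_t$ is among them with probability $O(q^{2-d}/\delta)=o(1/q)$. Fix a motion for which (i)--(iii) hold.

Let $x\in X\cap\ell$, and let $A_x'$ consist of the points of $A'$ not orthogonal to $\hat x$ with respect to $\Phi$. Then $|A_x'|\gtrsim\delta q^{d-1}$ by Lemma \ref{lem: spheres}(c), and a line through $\hat x$ contains at most one point of $A_x'$. By Lemma \ref{lem: subspace} in $\hat V/\F_q\hat x$, all but $O(q/\delta)$ hyperplanes through $\hat x$ contain $\gtrsim\delta q^{d-2}$ points of $A_x'$. Each member of $H_U$ is linked to all but $O(q^{d-2})$ of the members of $H$ through $\hat x$. Consequently there are $\gtrsim\delta q^{d-1}$ hyperplanes $h\in H$ which satisfy $h\cap U=\F_q\hat x$, contain $\gtrsim\delta q^{d-2}$ points of $A_x'$, and are linked to at least half of $H_U$.

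For such an $h$, the set $A_x'\cap h$ projects injectively to $\PP(W)$. Apply Lemma \ref{lem: frames} to its image and to the members of $H_U$ linked to $h$. Lift each resulting frame to a tuple $\bz\in(A'\cap h)^n$. As $x$ and $h$ vary, we obtain
\[
\gtrsim\delta^2q^d\cdot\delta^{2n}q^{n(n-1)}
\]
pairs $(h,\bz)$. A frame in $\PP(W)$ is determined by its $n$ facets, which belong to $H_U$. So by (i) and (ii), the number of possible $\bz$ is $\lesssim|H_U|^n(\delta q)^n\approx\delta^{2n}q^{n^2}$. Some $\bz$ thus occurs with $\gtrsim\delta^2q=D^2$ hyperplanes. Take three of them, $h_1,h_2,h_3$. They contain the span of $\bz$, which is a complement of $U$, so they meet $\ell$ in distinct points $x_1,x_2,x_3$.

We check that $(\hat x_1,\hat x_2,\bz)$ is a frame. The $h_i$ cut out the three proper subsets containing $\bz$. Let $T$ be a proper subset of $\bz$. For each $i$, some member of $H_U$ linked to $h_i$ cuts out $T\cup\{\hat x_1,\hat x_2\}$. A third member of the pencil they span cuts out $T\cup\{\hat x_i\}$ if $i\leq2$, and $T$ if $i=3$.
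\end{proof}

In dimension three the sphere need not contain a line. We use instead a form of the inscribed angle theorem.

\begin{proof}[Proof of Theorem \ref{thm: small k}, $k=4$ case]
Here $d=3$ and $\delta^7q=D^7$. By Lemma \ref{lem: spheres}(b), after a translation we have $0\in Y$ and $|A|\gtrsim\delta q^2$ in \eqref{eq: AH}. Shrink $A$ so that $|A|\approx\delta q^2$, and remove from $H$ the $O(q^2)$ planes tangent to the quadric $\Phi=0$. Each member of $H$ now meets the quadric in a non-degenerate conic, on which no two points are orthogonal and no three are collinear. Let $\langle\cdot,\cdot\rangle$ be the bilinear form of $\Phi$, represent each plane by a normal vector, and fix a determinant on $\hat V$.

A \emph{wedge} is a tuple $(x,x';h,h')$ of two distinct points of $A$ and two distinct members of $H$ containing both. Its \emph{angle} is
\[
\kappa(x,x';h,h')=\frac{\langle x,x'\rangle\langle h,h'\rangle}{\det(x,x',h,h')}\in\F_q.
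\]
This is unchanged by rescaling the four vectors. It has two properties.

First, fix $x$, and call the image of a normal vector $h$ in $\PP(x^\perp/\F_qx)$ its \emph{direction}. The ratio $\omega(h,h')=\det(x,x',h,h')/\langle x,x'\rangle$ is a non-zero alternating form on $x^\perp/\F_qx$ which does not depend on $x'$. We have $\langle h,h'\rangle=\kappa\,\omega(h,h')$, and this is a non-trivial linear equation in $h'$ because $\langle h,h\rangle\neq0$. So for a given angle, the direction of either plane determines that of the other. In particular, $x$, $x'$, the angle and one plane determine the other plane.

Second, let $x_1,\dots,x_4$ be a basis of zeros of $\Phi$, with dual basis $h_1,\dots,h_4$ and Gram matrix $G=(g_{ij})$, where $g_{12}g_{34}\neq0$. Put $\sigma=g_{13}g_{24}+g_{14}g_{23}-g_{12}g_{34}$ and $\Delta=\det(x_1,x_2,x_3,x_4)$. The formulas for the minors of $G^{-1}$ give
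\[
\langle h_3,h_4\rangle=-\frac{g_{12}\sigma}{\det G},\qquad\det(x_1,x_2,h_3,h_4)=-\frac{g_{12}^2\Delta}{\det G}.
\]
Hence, by symmetry,
\begin{equation}
\label{eq: opposite}
\kappa(x_1,x_2;h_3,h_4)=\sigma/\Delta=\kappa(x_3,x_4;h_1,h_2).
\end{equation}

By Lemma \ref{lem: subspace}, all but $O(q^3/\delta)$ lines lie in $\gtrsim\delta q$ members of $H$. Only $O(q|A|)$ pairs of points of $A$ are orthogonal, so there are $\gtrsim\delta^4q^6$ wedges. At least half of them have a \emph{popular} angle, meaning one shared by $\gtrsim\delta^4q^5$ wedges. Let $\cR$ be the set of wedges with a given popular angle. Let $a(x)$ count those with first entry $x$, reset to $0$ if the count is below $|\cR|/(2|A|)$. Let $b(h)$ count those with last entry $h$. Then $\sum a\geq|\cR|/2$, and the first property gives $a(x)\lesssim\delta q^3$ and $b(h)\lesssim q^2$. By Lemma \ref{lem: subspace} and Cauchy--Schwarz,
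\begin{equation}
\label{eq: weighted}
\sum_{x\in h}a(x)b(h)\geq\frac{|\cR|^2}{4q}-O\big(\delta^{1/2}q^{7/2}|\cR|\big)\gtrsim\frac{|\cR|^2}{q}\gtrsim\delta^8q^9.
\end{equation}
The left side is the sum of $a(x_1)$ over all wedges $(x_3,x_4;h_1,h_2)\in\cR$ and all $x_1\in A\cap h_2$. The terms with $x_1\in\{x_3,x_4\}$ contribute $O(\delta q^3|\cR|)$, and we discard them. Each remaining term is determined by $(x_1,x_3,x_4)$.

Fix $x_1$ with $a(x_1)>0$. Projection from $x_1$ identifies the $q^2$ points of the quadric outside $x_1^\perp$ with an affine plane. Members of $H$ through $x_1$ become lines, which are parallel exactly when their directions agree. For $x_3,x_4$ in this plane, let $\nu(x_3,x_4)$ count the wedges $(x_1,x_2;h_3,h_4)\in\cR$ with $x_3\in h_4$ and $x_4\in h_3$. For uniform $(x_3,x_4)$, each wedge is counted with probability $q^{-2}$. By the first property, these events for two different wedges are independent or disjoint. So the variance of $\nu$ is at most its mean, and
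\[
\nu(x_3,x_4)\geq\frac{a(x_1)}{2q^2}\gtrsim\delta^3q
\]
for all but $O(q^6/a(x_1))$ pairs. The exceptional pairs contribute $O(|A|q^6)=O(\delta q^8)$ to \eqref{eq: weighted}, and we discard them too.

Consider a remaining term and a wedge counted by $\nu$. If $x_2\in h_2$, then $x_2\in\{x_3,x_4\}$, since otherwise $h_3=h_2=h_4$. Moreover $x_2=x_3$ forces $h_3=h_2$, and $x_2=x_4$ forces $h_4=h_2$. So at most two of these wedges have $x_2\in h_2$. For the others, $x_1,\dots,x_4$ is a basis with $h_2,h_3,h_4$ as three of its faces. By \eqref{eq: opposite} and the first property, its fourth face is $h_1$. We have found $\gtrsim|\cR|^2/q^3$ ordered bases in $A$ with all four faces in $H$. Summing over the popular angles gives $\gtrsim\delta^8q^8$ of them.

Among these, $O(|A|^2q^3/\delta)$ have two vertices which lie together in only two members of $H$. By Lemma \ref{lem: subspace}, $O(|A|^3q/\delta)$ have a vertex lying in at most $3q$ members of $H$. Both counts are $O(\delta q^7)=o(\delta^8q^8)$. In any other basis, every pair and every single vertex is cut out by $H$. The empty set is cut out as well, since only $O(q^2)$ planes meet the basis. So the basis is a frame.
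\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: small k}, $k=3$ case]
Here $d=2$ and $\delta^4=D^4q^{-1/2}$. We follow \cite{FIMW}. If $B\subset V$ and $|B|/q^{3/2}$ is large, Lemma \ref{lem: spheres}(b) gives $\sum_{a\in S_t}|B\cap(B-a)|\gtrsim|B|^2/q$. Each term is at most $|B|$. So even after excluding $O(1)$ values of $a$, some term is $\gtrsim|B|^2/q^2$.

By Lemma \ref{lem: spheres}(b) again, the set $B$ of points of $E$ with at least seven neighbors in $E$ has size $\gtrsim\delta q^2$. Apply the observation three times, to sets of density $\gtrsim\delta,\delta^2,\delta^4$. We find $a,b,c\in S_t$, with $b\neq\pm a$ and $c\notin\{\pm a,\pm b,\pm a\pm b\}$, and a point $y$, such that
\[
y+\{0,a\}+\{0,b\}+\{0,c\}\subset B.
\]
Consider the triple $\{y+a,y+b,y+c\}$, which lies in $N(y)$. Two points have at most two common neighbors, so $y+a+b$, $y+a+c$ and $y+b+c$ cut out its three pairs. Each point of the triple has a neighbor in $E$ which is neither equal nor adjacent to the other two. Finally, $E$ has a point outside the triple and its neighborhoods.
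\end{proof}

\section{Sharpness of Theorem \ref{thm: main}}

The examples are unions of cosets of a totally isotropic subspace, as in the constructions of Hart, Iosevich, Koh and Rudnev \cite{HIKR} for the distance problem. They remain valid if the disjointness requirement in Definition \ref{def: VC} is dropped.

\begin{thm}
\label{thm: sharp}
Let $3\leq k\leq d+1$ and $t\neq0$.
\begin{enumerate}[(a)]
\item If $k\geq4$ or $d$ is odd, there is a set $E\subset\F_q^d$ with $|E|=q^{\lfloor(d+k)/2\rfloor-1}$ for which $G_t(E)$ has VC-dimension less than $k$.
\item If $d$ is even, there is a set $E\subset\F_q^d$ with $|E|\gtrsim q^{(d+1)/2}$ for which $G_t(E)$ has VC-dimension less than $3$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $R$ be totally isotropic of dimension $m$, and let $W=R^\perp/R$. The projection $R^\perp\to W$ preserves distances. Two points with the same image have the same neighbors in $R^\perp$, so a set shattered by $E\subset R^\perp$ projects injectively to a set shattered by the image of $E$.

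\textbf{(a):} Take $m=d+1-\lfloor(d+k)/2\rfloor$. Then $d-2m$ is $k-2$ if $d-k$ is even, and $k-3$ otherwise. This is positive, so $R$ exists. The set $E=R^\perp$ has the stated size, and by Lemma \ref{lem: bisector}(c) its VC-dimension is at most $d-2m+1\leq k-1$.

\textbf{(b):} Take $m=(d-2)/2$, so that $W$ is a plane. It suffices to find $E_0\subset W$ of size $\gtrsim q^{3/2}$ which shatters no three of its points, and to let $E$ be its preimage.

A shattered triple has the form $y+a,y+b,y+c$, with $y\in E_0$ and distinct $a,b,c\in S_t$. The points $y+a$ and $y+b$ have at most two common neighbors, and these are permuted by reflection in the midpoint. So the point cutting out this pair must be $y+a+b$. Thus $E_0$ contains
\[
y,\quad y+a,\quad y+b,\quad y+c,\quad y+a+b,\quad y+a+c,\quad y+b+c.
\]
The first four points are distinct. All seven are distinct unless one of $a,b,c$ is the sum of the other two. There are $O(q^5)$ such configurations in $W$, and by Lemma \ref{lem: spheres}(c) only $O(q^3)$ have a coincidence.

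Keep each point of $W$ independently with probability $p=\varepsilon q^{-1/2}$, and then delete one point from each surviving configuration. The expected number of points left is at least
\[
pq^2-O(p^7q^5+p^4q^3)\geq\big(\varepsilon-O(\varepsilon^4)\big)q^{3/2}.
\]
A small absolute constant $\varepsilon$ gives the required set.
\end{proof}

The exponent remains undetermined only when $k\leq8$ and $d-k$ is odd. For $5\leq k\leq8$, it then lies between $\frac{d+k-3}{2}$ and $\frac{d+k-2}{2}$.

\end{document}
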